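\documentclass[aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Contact Points of the Kramers Escape Rates and the Reverse Process in AdS Black Holes: An Exact Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kramers escape rate is widely used to describe the dynamics of the transition between small and large AdS black holes. Plots for particular parameters show two rates that rise and fall, meet at a contact point, and end in a region where the large-to-small process prevails. We treat this problem analytically. For the 4D Einstein-Gauss-Bonnet-Yang-Mills black hole with a cloud of strings, a family that contains the Reissner-Nordstr\"om-AdS solution, we prove that at every subcritical pressure each rate has exactly one maximum. We also prove that there are exactly three, two or one contact points according as the diffusion coefficient $D$ is below, at or above a threshold $D_*$. Exactly one contact point lies above the coexistence temperature. At this point, and throughout the reverse region beyond it, the barrier that confines the small black hole is lower than $3D/16$, where the constant is sharp. The Kramers formula is therefore never valid there. For the exact Fokker-Planck rates we prove that the direct process is strictly faster than the reverse one at and above coexistence, for every $D$. The barrier bound and the exact inequality follow from one monotonicity condition on the free energy landscape, which we also verify for a magnetically charged black hole surrounded by quintessence and dark matter. At weak noise, the true balance of the two processes occurs below the coexistence temperature, at the middle one of the three contact points.
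\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about black hole thermodynamics was found by carrying a familiar pattern of ordinary matter over to gravity. The Hawking-Page transition \cite{HP}, the interpretation of mass as enthalpy \cite{KRT} and the van der Waals (VdW) behavior of charged AdS black holes \cite{CEJM,KM} are the best known examples. The free energy landscape extends this analogy to dynamics. The horizon radius is treated as a Brownian particle in an off-shell potential, and the transition is timed either by a mean first passage time \cite{LW,LZW,LWGB} or by the Kramers escape rate \cite{XWY,WXW,MZWX}.

Xu, Wu and Yang \cite{XWY} plotted the two Kramers rates of the Reissner-Nordstr\"om-AdS (RN-AdS) black hole at one pressure and one diffusion coefficient. They found that the direct process (small to large) is the faster one at coexistence, that the rates cross at a higher temperature, and that the reverse process prevails afterwards. They left the origin of the asymmetry as an open question. Afshar, Noori Gashti, Alipour and Sadeghi \cite{source} reported a rise and fall of the rates, a contact point and a reverse region for black holes with dark and stringy structures. They proposed that the reverse region is a reaction by which the black hole limits its own growth, and this proposal was developed in \cite{SAAG,AGAS}. Recently, Ma, Wu and Xu \cite{MWX} computed both the Kramers rates and the first passage times of a Bardeen-type black hole numerically. They attributed the disagreement between the two to shallow wells, and retained the Kramers rate as a qualitative tool.

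These findings rest on plots for selected parameters, and they leave several questions unanswered. How many contact points are there? Can the reverse region be brought within the range of validity of the Kramers formula by lowering the diffusion coefficient? Does it exist for the exact rates? Why is the direct process faster at coexistence? We answer these questions by proofs, and apply the answers to the two models of \cite{source}:

$\bullet$ the non-linear magnetic-charged AdS black hole with quintessence and perfect fluid dark matter (NLM-C-Q-PFD);

$\bullet$ the 4D AdS Einstein-Gauss-Bonnet-Yang-Mills black hole with a cloud of strings (EGB-YM-CS).

It is classical that the Kramers formula requires a high barrier and fails at degenerate extrema \cite{Kramers,HTB,BG}. The integral formulas for first passage times are also standard \cite{HTB}. What is new here is a sharp bound that places the whole reverse region outside the high-barrier regime (Result 2), an inequality between the exact rates at all noise strengths (Result 3), and the complete count of contact points for the EGB-YM-CS family (Result 5).

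Section II fixes the definitions, and Section III derives the model-independent results. Sections IV and V treat the two black holes. Section VI compares the results with earlier work, and Section VII concludes. The estimates needed in Section V are proved in Appendix A.

\section{Theoretical preliminaries}

\subsection{Kramers escape rate}

As in \cite{XWY,source}, the horizon radius $r$ performs an overdamped motion in a potential $U$, with a constant diffusion coefficient $D>0$:
\begin{equation}\label{FP}
\partial_t\rho=\partial_r\left(U'\rho+D\,\partial_r\rho\right).
\end{equation}
Suppose that $U$ has minima at $r_1<r_3$ and a maximum at $r_2$ between them. These are the points $\alpha,\gamma$ and $\beta$ of \cite{source}. Put
\begin{equation*}
\kappa_i=|U''(r_i)|,\qquad E_1=U(r_2)-U(r_1),\qquad E_3=U(r_2)-U(r_3).
\end{equation*}
The Kramers rates of the direct and reverse processes are
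\begin{equation}\label{K}
K_+=\frac{\sqrt{\kappa_1\kappa_2}}{2\pi}\,e^{-E_1/D},\qquad
K_-=\frac{\sqrt{\kappa_3\kappa_2}}{2\pi}\,e^{-E_3/D}.
\end{equation}
Their derivation requires $E_1\gg D$ and $E_3\gg D$, respectively. A \emph{contact point} is a zero of
\begin{equation}\label{Psi}
\Psi=2\ln\frac{K_+}{K_-}=\frac{2B}{D}-Y,\qquad B=E_3-E_1,\qquad Y=\ln\frac{\kappa_3}{\kappa_1}.
\end{equation}
Passing to dimensionless variables only rescales $D$ and the unit of time.

\subsection{The free energy landscape}

At fixed pressure the landscape is
\begin{equation}\label{U}
U=M-TS,\qquad U'=(T_H-T)\,S',
\end{equation}
where $T$ is the ensemble temperature and $T_H$ is the Hawking temperature. We work on $r\ge r_0$, where $r_0>0$ is the extremal radius, with a reflecting wall at $r_0$. We speak of a \emph{VdW isobar} when $M$ and $S$ are smooth and the following hold:

$\bullet$ $S'>0$, $T_H(r_0)=0$, and both $S'$ and $T_H$ tend to infinity with $r$;

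$\bullet$ $T_H'$ has exactly two zeros $r_s<r_l$, both simple, and the spinodal temperatures $T_s=T_H(r_s)$ and $T_l=T_H(r_l)$ satisfy $0<T_l<T_s$.

The small black hole branch is $r\le r_s$ and the large one is $r\ge r_l$. For $T_l<T<T_s$ the extrema of $U$ satisfy $r_1<r_s<r_2<r_l<r_3$. The radii $r_1$ and $r_3$ increase with $T$, and $r_2$ decreases. Hence the number of maxima and of contact points is the same whether the rates are drawn against $T$ or against one of these radii.

Writing $S_i=S(r_i)$, we have $dU(r_i)/dT=-S_i$, and so
\begin{equation}\label{dB}
\frac{dB}{dT}=S_3-S_1>0 .
\end{equation}
Since $E_3\to0$ at $T_l$ and $E_1\to0$ at $T_s$, the function $B$ has exactly one zero. This is the coexistence temperature $T_0$.

For $T_l<T<T_s$ we define a smooth positive function $h$ by
\begin{equation}\label{h}
U'(r)=(r-r_1)(r-r_2)(r-r_3)\,h(r).
\end{equation}
For a quartic potential $h$ is constant. The property of black holes that we shall use is
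\begin{equation}\label{C}
h'<0\quad\text{and}\quad (h/S')'<0\qquad\text{for all } r\ge r_0,\ T_l<T<T_s. \tag{C}
\end{equation}
It is verified for the two models in Sections IV and V.

\subsection{The exact escape rate}

Label the system by the branch that it visited last. A stay in the small phase then begins at $r_s$ and ends on the first arrival at $r_l$, and conversely for the large phase. The exact rates $k_\pm$ are the inverse mean durations of these stays, as in transition path theory \cite{EV,BSM}. The first passage formula for Eq.~(\ref{FP}) \cite{HTB} gives
\begin{equation}\label{k}
\frac1{k_+}=\frac1D\int_{r_s}^{r_l}\!dy\int_{r_0}^{y}\!dz\;e^{[U(y)-U(z)]/D},\qquad
\frac1{k_-}=\frac1D\int_{r_s}^{r_l}\!dy\int_{y}^{\infty}\!dz\;e^{[U(y)-U(z)]/D}.
\end{equation}
These expressions hold for every $T$ and $D$. For $T_l<T<T_s$, each exponent has a unique maximum, at $(y,z)=(r_2,r_1)$ and $(r_2,r_3)$ respectively. The maxima are interior and nondegenerate, so Laplace's method gives
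\begin{equation}\label{Lap}
k_\pm=K_\pm\,[1+O(D)]\qquad(D\to0),
\end{equation}
uniformly on compact subsets of $(T_l,T_s)$. Thus $k_\pm$ are the quantities that Eq.~(\ref{K}) approximates.

\section{Contact points and the reverse process}

\subsection{Contact points at weak noise}

Near $T_s$ the radius $r_1$ is a smooth function of $\sqrt{T_s-T}$, and
\begin{equation}\label{edge}
\kappa_1^2\sim2S'(r_s)^2\,|T_H''(r_s)|\,(T_s-T),\qquad \frac{dY}{dT}\sim\frac1{2(T_s-T)} .
\end{equation}
The quantities $\kappa_3$, $B$ and $dB/dT$ have positive limits there. Therefore $\Psi\to-\infty$ at $T_s$ for every $D$, and $Y/B$ tends to $+\infty$ strictly monotonically. In the same way, $\Psi\to+\infty$ at $T_l$, and $Y/B$ tends to $+\infty$ strictly monotonically at that end too.

Choose a compact interval $I\subset(T_l,T_s)$, with $T_0$ in its interior, such that $Y/B$ is strictly monotone on each of the two remaining intervals. For small $D$, Eqs.~(\ref{Psi}) and (\ref{dB}) show that $\Psi$ increases strictly on $I$ and changes sign there. For small $D$ the equation $Y/B=2/D$ also has exactly one solution in each remaining interval. There are thus three contact points $T^{(1)}<T^{(2)}<T^{(3)}$. Expanding $2B=DY$ about $T_0$ gives
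\begin{equation}\label{mid}
T^{(2)}=T_0-\frac{D}{2}\left[\frac{\ln(\kappa_1/\kappa_3)}{S_3-S_1}\right]_{T_0}+O(D^2).
\end{equation}
Inserting Eq.~(\ref{edge}) in $\kappa_1^2=\kappa_3^2e^{-4B/D}$ gives
\begin{equation}\label{top}
T_s-T^{(3)}\sim\frac{\kappa_3(T_s)^2}{2S'(r_s)^2|T_H''(r_s)|}\,e^{-4B(T_s)/D}.
\end{equation}
Likewise, $T^{(1)}-T_l$ is of order $e^{-4|B(T_l)|/D}$.

\medskip\noindent\textbf{Result 1.} \emph{On every VdW isobar and for every $D$, one has $K_->K_+$ on an interval ending at $T_s$. For all sufficiently small $D$ there are exactly three contact points, and the outer two are exponentially close to the spinodal temperatures.}

\subsection{The barrier in the reverse region}

Assume (C), and put $d_1=r_2-r_1$, $d_3=r_3-r_2$ and $n=d_3/d_1$. From Eq.~(\ref{h}),
\begin{equation*}
e^{Y}=n\,\frac{h(r_3)}{h(r_1)}<n .
\end{equation*}
Integrating Eq.~(\ref{h}), with $h(r_3)<h<h(r_1)$ between the wells, we get
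\begin{equation}\label{EE}
E_1<h(r_1)\,\frac{d_1^3(d_1+2d_3)}{12},\qquad E_3>h(r_3)\,\frac{d_3^3(d_3+2d_1)}{12},\qquad
\frac{E_3}{E_1}>e^{Y}\,\frac{n^2(n+2)}{2n+1}.
\end{equation}
Suppose that $Y\ge0$, so that $n>1$. The identity $n(n+2)^3-(2n+1)^3=(n-1)^3(n+1)$ shows that $(n+2)/(2n+1)>n^{-1/3}$. Hence
\begin{equation}\label{83}
Y\ge0\quad\Longrightarrow\quad \frac{E_3}{E_1}>e^{Y}n^{5/3}>e^{8Y/3}.
\end{equation}
At $T_0$ we have $E_3=E_1$, so $Y(T_0)<0$.

Now let $T\ge T_0$ and $K_-\ge K_+$. Then $Y\ge2B/D\ge0$, and Eq.~(\ref{83}) gives
\begin{equation*}
B>E_1\left(e^{8Y/3}-1\right)\ge\frac83\,E_1Y\ge\frac{16E_1}{3D}\,B .
\end{equation*}
In particular $B>0$, and we may divide by it.

\medskip\noindent\textbf{Result 2.} \emph{Under condition (C), $\kappa_1>\kappa_3$ and $K_+>K_-$ at coexistence. For every $D>0$ and every $T\in[T_0,T_s)$,}
\begin{equation}\label{316}
K_-\ge K_+\quad\Longrightarrow\quad E_1<\frac{3}{16}\,D .
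\end{equation}

The Kramers formula needs $E_1\gg D$. No choice of $D$ can therefore make it applicable at a contact point above coexistence, or anywhere in the reverse region beyond that point.

\subsection{Comparison of the exact rates}

The $T$-derivative of $U(y)-U(z)$ is $S(z)-S(y)$. It is negative in the first integral of Eq.~(\ref{k}) and positive in the second. Thus $k_+$ increases strictly with $T$ and $k_-$ decreases strictly. It remains to compare them at $T=T_0$. We assume (C) and reflect the landscape about the midpoint of the wells.

Put $m=(r_1+r_3)/2$ and $w=(r_3-r_1)/2$. For $0\le\xi\le m-r_0$ let
\begin{equation*}
\Delta(\xi)=U(m+\xi)-U(m-\xi),\qquad h_\pm=h(m\pm\xi).
\end{equation*}
Equation~(\ref{h}) gives
\begin{equation*}
\Delta'(\xi)=(\xi^2-w^2)(h_++h_-)\left[m-r_2-\xi\,\frac{h_--h_+}{h_-+h_+}\right].
\end{equation*}
The bracket decreases strictly with $\xi$, because $h_-/h_+$ increases from $1$. At coexistence $\Delta(0)=\Delta(w)=0$, so by Rolle's theorem the bracket vanishes at some $\xi_0\in(0,w)$. It is therefore positive at $\xi=0$. Moreover, $\Delta'$ is negative on $(0,\xi_0)$, positive on $(\xi_0,w)$ and negative beyond $w$. Hence
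\begin{equation}\label{mirror}
r_2<m,\qquad U(m+\xi)\le U(m-\xi)\quad\text{for }0\le\xi\le m-r_0 .
\end{equation}

Next we locate the spinodal radii. Write $T_H-T_0=\Pi\,h/S'$, where $\Pi$ is the cubic in Eq.~(\ref{h}). At $r_s$ and $r_l$ we have $T_H'=0$, so (C) gives $\Pi'/\Pi>0$ at both points. The function $\Pi'/\Pi$ decreases on $(r_1,r_2)$ and on $(r_2,r_3)$. So $r_s$ and $r_l$ lie to the left of the respective zeros of $\Pi'$, and
\begin{equation}\label{sum}
r_s+r_l<\tfrac23(r_1+r_2+r_3)<2m .
\end{equation}

Finally, Eq.~(\ref{k}) gives
\begin{equation}\label{diff}
\frac{D}{k_-}-\frac{D}{k_+}=\int_{r_s}^{r_l}e^{U(y)/D}\,W(y)\,dy,\qquad
W(y)=\int_y^\infty e^{-U/D}dz-\int_{r_0}^y e^{-U/D}dz .
\end{equation}
By Eq.~(\ref{mirror}),
\begin{equation*}
W(m-\xi)+W(m+\xi)=2\int_{m+\xi}^\infty e^{-U/D}dz-2\int_{r_0}^{m-\xi}e^{-U/D}dz>0 .
\end{equation*}
Since $W$ decreases, it follows that $W>0$ on $[r_0,m]$. By Eq.~(\ref{sum}), each point $m+\xi>m$ of the integration range in Eq.~(\ref{diff}) has its mirror image $m-\xi$ in that range. By Eq.~(\ref{mirror}), the pair contributes at least
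\begin{equation*}
e^{U(m+\xi)/D}\,[W(m-\xi)+W(m+\xi)]>0 .
\end{equation*}
The unpaired points lie to the left of $m$ and also contribute positively. Thus $k_+>k_-$ at $T_0$. The same argument applies with the limits $r_1,r_3$ in place of $r_s,r_l$, so the mean passage times between the two minima at $T_0$ are ordered in the same way.

For small $D$, Eq.~(\ref{Lap}) gives $2\ln(k_+/k_-)=\Psi+O(D)$ near $T_0$, where $d\Psi/dT$ is of order $1/D$. The exact rates therefore cross within $O(D^2)$ of $T^{(2)}$.

\medskip\noindent\textbf{Result 3.} \emph{On every VdW isobar the exact rates cross at most once. For small $D$ they do cross, at a temperature $T_*$ with the expansion (\ref{mid}). Under condition (C),}
\begin{equation}\label{exact}
k_+>k_-\qquad\text{\emph{for all} }T\ge T_0\text{ \emph{and all} }D>0 .
\end{equation}

\section{Non-linear magnetic-charged AdS black hole with quintessence and perfect fluid dark matter}

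\subsection{The landscape free energy}

We take the parameters used in \cite{source}, namely $Q=1$, $\alpha=0.6$, $c_q=0.2$ and $\varepsilon=-2/3$. With $L=\ln(r/0.6)$, the mass and entropy given there become
\begin{equation*}
M=\frac{1+r^3}{2r^2}\left(1+\frac{0.6L}{r}-0.2\,r+\frac{8\pi Pr^2}{3}\right),\qquad S=\pi r^2-\frac{2\pi}{r}.
\end{equation*}
Therefore
\begin{equation}\label{NLM}
U'=4\pi Pr^2-(0.2+2\pi T)\,r+\frac12+\frac{0.3}{r}+\frac{0.1-2\pi T}{r^2}-\frac1{r^3}+\frac{0.3(1-3L)}{r^4}.
\end{equation}
Setting $T=0$ gives $M'(1.2)<-0.155+18.1P$. This is negative for $P\le0.008$, a range that contains the critical pressure $P_c\simeq0.00457$ of \cite{source}. So $T_H(1.2)<0$, and $r_0>1.2$ on every VdW isobar in this range.

Let $f=\sqrt r\,U'$. Differentiating term by term, we find
\begin{align*}
16\,r^{15/2}f''''&=\Theta(r)-60\pi Pr^6-2\pi T\,(9r^5+945r^2),\\
\Theta(r)&=-1.8r^5-7.5r^4+31.5r^3+94.5r^2-3465r+9542.7-8108.1L .
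\end{align*}
The positive terms of $\Theta'$ are $94.5r^2+189r$. Their sum is less than $3465$ for $r\le5$ and less than $9r^4$ for $r\ge5$, so $\Theta'<0$. Also $\Theta(1.2)<5556-8108.1\ln2<0$. Hence $f''''<0$ for $r\ge1.2$ and all $P,T\ge0$.

\subsection{Kramers escape rate}

Since $f$ vanishes at $r_1,r_2,r_3$, the function $\sqrt r\,h$ is the divided difference $f[r_1,r_2,r_3,r]$. By the mean value theorem for divided differences,
\begin{equation*}
(\sqrt r\,h)'=f[r_1,r_2,r_3,r,r]=\frac{f''''(\zeta)}{24}<0
\end{equation*}
for some $\zeta\ge r_0$. Both $\sqrt r$ and $\sqrt r\,S'=2\pi(r^{3/2}+r^{-3/2})$ increase for $r>1$. Dividing $\sqrt r\,h$ by each of them gives the two inequalities of (C).

\medskip\noindent\textbf{Result 4.} \emph{For the NLM-C-Q-PFD black hole with these parameters, Results 1--3 hold on every VdW isobar with $P\le0.008$.}

\section{4D AdS Einstein-Gauss-Bonnet-Yang-Mills black hole with a cloud of strings}

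\subsection{The landscape free energy}

The landscape of this model is \cite{source}
\begin{equation}\label{EGB}
U=\frac{4\pi P}{3}r^3+\frac{a+1}{2}\,r+\frac{q^2+g}{2r}-\pi T\,(r^2+4g\ln r).
\end{equation}
We allow any string cloud parameter $a>-1$, any Gauss-Bonnet coupling $g\ge0$ and any charge $q$, provided that $q^2+g>0$. The case $a=g=0$ is the RN-AdS black hole. A pressure $P>0$ is subcritical when $T_H'$ has two distinct positive zeros. Appendix A shows that every such pressure gives a VdW isobar.

The function $2r^2U'$ is a quartic with leading coefficient $8\pi P$ and constant term $-(q^2+g)$. Besides $r_1,r_2,r_3$ it therefore has a negative root $-r_4$, and
\begin{equation*}
h=\frac{4\pi P\,(r+r_4)}{r^2},\qquad \frac{h}{S'}=\frac{2P\,(1+r_4/r)}{r^2+2g}.
\end{equation*}
Both functions have negative derivatives. So (C) holds, and with it Results 1--3.

The constant in Eq.~(\ref{316}) cannot be improved, even for RN-AdS. The ratio $n=d_3/d_1$ takes all positive values on $(T_l,T_s)$. Fix $n>1$ and let $P\to P_c$. The three radii merge, so $1<h(r_1)/h(r_3)<(r_3/r_1)^2\to1$. Thus $e^Y\to n$ and $E_3/E_1\to n^3(n+2)/(2n+1)>1$. The choice $D=2B/Y$ makes this temperature a contact point above $T_0$, with
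\begin{equation*}
\frac{E_1}{D}\longrightarrow\frac{\ln n}{2\left[n^3(n+2)/(2n+1)-1\right]} .
\end{equation*}
The right-hand side tends to $3/16$ as $n\to1$.

\subsection{Kramers escape rate}

By Eq.~(\ref{dB}) we may use $B$ as a coordinate along the isobar. Put $R=dY/dB$. Appendix A proves the following for all the parameters above.

(a) $R>0$, and $\ln R$ has a strictly positive second derivative with respect to $\ln r_1$.

(b) $dR/dT>0$ at the temperature $T_K$ where $Y=0$.

(c) $\ln K_+$ and $\ln K_-$ are strictly concave functions of $\ln T$.

Both rates vanish at $T_l$ and $T_s$, because $\kappa_2$ does. By (c), each has exactly one maximum.

We now count the contact points. By (a), the function $d\Psi/dB=2/D-R$ has at most two zeros, counted with multiplicity. Hence $\Psi$ has at most three. Also, $Y$ increases strictly from $-\infty$ to $+\infty$, and $T_K>T_0$ by Result 2.

On $[T_0,T_K]$ we have $B\ge0\ge Y$, and they do not vanish together, so $\Psi>0$. On $[T_K,T_s)$ the function $R$ increases, by (a) and (b), so $\Psi$ is strictly concave in $B$. It starts positive and tends to $-\infty$. There is therefore exactly one contact point above $T_0$, and $K_->K_+$ everywhere beyond it.

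On $(T_l,T_0)$ both $B$ and $Y$ are negative, and the contact equation reads $D=2B/Y$. The function $2B/Y$ is positive and tends to zero at both ends of this interval. Define
\begin{equation}\label{Dstar}
D_*=\max_{T_l<T<T_0}\ \frac{2\,[U(r_3)-U(r_1)]}{\ln(\kappa_1/\kappa_3)} .
\end{equation}
For $D>D_*$ there is no solution. For $D<D_*$ there are at least two, hence exactly two. For $D=D_*$ every solution is a multiple zero of $\Psi$, so there is exactly one.

\medskip\noindent\textbf{Result 5.} \emph{For the EGB-YM-CS black hole with $a>-1$, $g\ge0$, $q^2+g>0$ and any subcritical pressure, each Kramers rate rises from zero to a single maximum and returns to zero. The number of contact points is exactly three for $D<D_*$, two for $D=D_*$ and one for $D>D_*$. In every case exactly one of them lies above $T_0$. From that point up to $T_s$ one has $K_-\ge K_+$, while $E_1<3D/16$ and the exact rates satisfy $k_+>k_-$.}

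\section{Discussion and comparison}

Result 5 explains why a single crossing was seen in \cite{XWY}. That work uses $D=10$ and, in reduced variables,
\begin{equation*}
U=\frac{10}{3}\left(\frac1{4x}+\frac{3x}{2}+\frac{px^3}{4}-tx^2\right),\qquad p=\frac12 .
\end{equation*}
The closed formulas given there yield $t_l\simeq0.7325$ and $t_0\simeq0.7571$. At coexistence $x\,[U-U(x_1)]$ is proportional to $(x-x_1)^2(x-x_3)^2$. Hence $x_1+x_3=2t_0/p$ and $x_1x_3=p^{-1/2}$, which give $x_3^2<6.1$ and $\kappa_1/\kappa_3=x_3/x_1\simeq4.25$. Below $t_0$ we then have $|B|<\frac{10}{3}(0.025)(6.1)$ and $|Y|>1.4$, so $D_*<1$. The value $D=10$ lies far above the threshold. The only contact point that survives there is the one to which Eq.~(\ref{316}) applies.

The asymmetry at coexistence found in \cite{XWY} is, on the other hand, a property of the exact dynamics. Its origin is Eq.~(\ref{mirror}): the landscape on the large black hole side lies below its mirror image on the small black hole side. The two wells are equally deep, but the large one holds more probability and is left more slowly. For RN-AdS the two processes balance at
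\begin{equation*}
T_*=T_0-\frac{D\,\ln(r_3/r_1)}{2\pi\,(r_3^2-r_1^2)}+O(D^2),
\end{equation*}
with the radii taken at $T_0$.

Monotonic first passage times were observed numerically in \cite{LZW,MWX}, with end points that move with $T$. For the fixed end points of Eq.~(\ref{k}) monotonicity is elementary, and the substance of Result 3 is the inequality (\ref{exact}). This inequality shows that the discrepancy noticed in \cite{MWX} can be qualitative: beyond the upper contact point, the Kramers formula selects the wrong dominant process.

In \cite{source} the rates are drawn against the radius in a sequence of frames. We have not tried to reproduce the individual frames. We evaluate Eq.~(\ref{K}) at the three extrema of one and the same landscape, as its derivation requires. In this setting the rise and fall, the contact point and the final reverse region all follow from Result 5. They do not, however, indicate a reaction of the black hole. The reverse region appears because the harmonic approximation assigns the small well a width $\sqrt{D/\kappa_1}$, which diverges just as that well disappears. By Result 1 this happens on every VdW isobar, with or without dark or stringy matter.

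The absence of a true reverse region survives two changes of the dynamics. First, let $D=T$ (with $k_B=1$) in place of a constant. The exponent in Eq.~(\ref{k}) becomes $[M(y)-M(z)]/T-S(y)+S(z)$. Since $M$ increases on $r>r_0$, the ratio $k_+/k_-$ still increases with $T$. The comparison at $T_0$ holds for any $D$, so Eq.~(\ref{exact}) is unchanged. So is the pointwise bound (\ref{316}).

Second, allow inertia or memory. Let $r(t)$ be any stationary ergodic process with continuous paths, a finite nonzero frequency of transitions, and one-time density proportional to $e^{-U/D}$. Direct and reverse transitions alternate, so $k_+/k_-$ is the ratio of the times spent with the labels ``large'' and ``small''. Therefore
\begin{equation*}
\frac{k_+}{k_-}\ \ge\ \frac{\int_{r_l}^\infty e^{-U/D}dr}{\int_{r_0}^{r_l}e^{-U/D}dr}.
\end{equation*}
The right-hand side increases with $T$. At $T_0$ it tends to $\sqrt{\kappa_1/\kappa_3}$ as $D\to0$, and this exceeds $1$ under (C). Thus $k_+>k_-$ for all $T\ge T_0$, once $D$ is below a bound that depends only on the landscape.

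\section{Conclusion}

We have determined the contact points of the Kramers rates for the whole EGB-YM-CS family, including RN-AdS. Below a threshold $D_*$ there are three of them. At weak noise only the middle one corresponds to a balance of the exact rates, and it lies below the coexistence temperature. The contact point above coexistence, and the reverse region that follows it, always have a barrier lower than $3D/16$. In that region the exact direct process is the faster one at every noise strength.

For the NLM-C-Q-PFD black hole, the barrier bound and the exact inequality are proved for all $D$ at the parameters of \cite{source}. Its number of contact points is determined only for small $D$. The counts assume a temperature-independent $D$. All the results refer to the usual stochastic model, in which the equilibrium weight is $e^{-U/D}dr$. Landscapes with more than two wells \cite{MZWX,AGAS} are not covered.

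\section*{Appendix A: Estimates for the EGB-YM-CS black hole}

\subsection*{1. Notation and location of the roots}

Put
\begin{equation*}
x=\frac{8\pi Pr^2}{a+1},\qquad \lambda=\frac{16\pi Pg}{a+1}\ge0,\qquad c=\frac{8\pi P(q^2+g)}{(a+1)^2}>0,\qquad z=x+\lambda .
\end{equation*}
In this appendix a prime means $d/d\ln x$, and a subscript $1,2,3$ means evaluation at the corresponding extremum. We drop positive constant factors in $T$, $S$ and $\kappa$, and an additive constant in $S$. None of them affects the monotonicity and convexity properties proved below. At an extremum,
\begin{equation}\label{A1}
T=\frac{N}{\sqrt x\,z},\qquad S=x+\lambda\ln x,\qquad \mu\equiv2(\ln T)'=\frac{C}{Nz},\qquad \kappa=\frac{|C|}{x^{3/2}z}=\frac{|\mu|Tz}{x},
\end{equation}
where
\begin{align*}
N&=x^2+x-c=(x-x_0)(x+x_f),\qquad x_f=1+x_0,\\
C&=x^3-(1-3\lambda)x^2+(3c+\lambda)x+\lambda c=(x-x_s)(x-x_l)(x+x_n).
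\end{align*}
Here $x_0>0$ corresponds to the extremal radius, and $0<x_s<x_l$ because the pressure is subcritical. We claim that
\begin{equation}\label{roots}
0\le x_n\le\lambda<\tfrac19,\qquad x_n<x_0<c\le\tfrac1{12},\qquad \lambda+3c<x_s,\qquad \tfrac13<x_l<1<x_f .
\end{equation}
Indeed, at a positive root of $C$ we have
\begin{equation*}
x>\lambda+3c,\qquad x^2-x+3c\le0,\qquad x^2-(1-3\lambda)x+\lambda<0 .
\end{equation*}
The second inequality gives $x_l<1$ and $c\le1/12$. The third gives $1-3\lambda>2\sqrt\lambda$, that is, $\lambda<1/9$. From $x_sx_lx_n=\lambda c$ we get $x_n\ge0$, and then $x_s+x_l=1-3\lambda+x_n>2/3$. Finally $c=x_0+x_0^2$, and the upper bounds on $x_n$ follow from
\begin{equation*}
C(-x_0)=-4x_0^2(1+x_0-\lambda)<0,\qquad C(-\lambda)=-2\lambda(\lambda-\lambda^2+c)\le0 .
\end{equation*}
In particular $x_s>x_0$, so the isobar is a VdW isobar.

We shall use two consequences of Eq.~(\ref{A1}) for $x>x_0$:
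\begin{equation}\label{A3}
\mu>1+\frac{2x_0}{x-x_0}-\frac{2x}{z},\qquad\qquad \frac{\sqrt x}{T}=\frac{xz}{N}>\frac{z}{x+1}\ge\lambda .
\end{equation}
We also have
\begin{equation*}
\mu'=2x\left[\frac{x_f}{(x+x_f)^2}-\frac{x_0}{(x-x_0)^2}-\frac{\lambda}{z^2}\right].
\end{equation*}
After multiplication by $(x+x_f)^2$ the bracket is strictly increasing, since $x_f>\lambda$. As $\mu'(x_s)<0<\mu'(x_l)$, it follows that $\mu'<0$ on the small branch and $\mu'>0$ on the large branch. Take $\sigma=\ln x_1$ as the independent variable. Then $\ln T$ is increasing and concave in $\sigma$. Also $\ln x_3$ is increasing and concave in $\ln T$, and hence in $\sigma$.

Define
\begin{equation}\label{eta}
\eta=2(\ln\kappa)'=\frac{2x}{x-x_s}+\frac{2x}{x-x_l}+\frac{2x}{x+x_n}-\frac{2x}{z}-3,
\end{equation}
so that $d\ln\kappa/d\ln T=\eta/\mu$. Put
\begin{equation*}
v_1=-\frac{\eta_1}{\mu_1},\qquad v_2=\frac{\eta_2}{\mu_2},\qquad v_3=\frac{\eta_3}{\mu_3},\qquad G=S_3-S_1 .
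\end{equation*}
Up to a constant factor,
\begin{equation}\label{R}
R=\frac{v_1/T^3+v_3/T^3}{G/T^2}.
\end{equation}

\subsection*{2. Proof of (a)}

Sums of log-convex functions are log-convex. It is therefore enough to show that the two terms in the numerator of Eq.~(\ref{R}) are positive and log-convex in $\sigma$, and that the logarithm of the denominator has a negative second derivative.

\emph{The small branch.} At $x=x_1$,
\begin{equation}\label{v1}
\frac{v_1}{T^3}=\frac{x^{3/2}z^4}{CN^2}\left[1+\frac{2x_n}{x+x_n}+\frac{2x}{z}+\frac{2x}{x_s-x}+\frac{2x}{x_l-x}\right].
\end{equation}
Expand this into five terms, and use $(\ln|x+b|)''=bx/(x+b)^2$ for constant $b$. The second logarithmic derivative of each nonzero term is at least
\begin{equation*}
2x\left[\frac{x_0}{(x-x_0)^2}-\frac{x_n}{(x+x_n)^2}\right]+x\left[\frac{x_s}{(x_s-x)^2}+\frac{x_l}{(x_l-x)^2}-\frac{2x_f}{(x+x_f)^2}\right].
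\end{equation*}
The first bracket is positive because $x_0>x_n$. The second exceeds $1/x_s+1/x_l-2/x_f>0$.

\emph{The large branch.} At $x=x_3$,
\begin{align}
\eta&=1+2\sum_{j\ge1}\frac{x_s^j+x_l^j+(-x_n)^j-(-\lambda)^j}{x^j},\label{series}\\
\frac1\mu&=\Big(1+\frac{x_f}{x}\Big)\Big(1+\frac{\lambda}{x}\Big)\cdot\frac{1-x_0/x}{1-x_s/x}\cdot\frac{1}{(1-x_l/x)(1+x_n/x)} .\nonumber
\end{align}
By Eq.~(\ref{roots}), $\eta$ and each displayed factor of $1/\mu$ are power series in $1/x$ with nonnegative coefficients, convergent for $x>x_l$. Hence $v_3=\sum_j b_jx_3^{-j}$ with $b_0=1$ and $b_j\ge0$. Each function $x_3^{-j}T^{-3}$ is log-convex in $\sigma$, and so is $v_3/T^3$. The series also shows that $v_3$ decreases with $T$.

\emph{The entropy gap.} Let
\begin{equation*}
\nu=\frac{d\ln x_3}{d\sigma}=\frac{\mu_1}{\mu_3},\qquad J=x_3-\frac{z_3\mu_3'}{\mu_3}.
\end{equation*}
Then $dG/d\sigma=z_3\nu-z_1$ and $d^2G/d\sigma^2=J\nu^2-x_1+z_3\mu_1'/\mu_3$. Consequently
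\begin{equation}\label{G2}
\frac{d^2}{d\sigma^2}\ln\frac{G}{T^2}=\mu_1'\left(\frac{z_3}{\mu_3G}-1\right)+\frac{GJ\nu^2-Gx_1-(z_3\nu-z_1)^2}{G^2}.
\end{equation}
We show that both terms are negative. Equation~(\ref{A3}) gives $x_1>\lambda^2T^2$. Since $(1-\lambda)x_3>c$, we have $x_3z_3<N(x_3)$, that is, $x_3<T^2$. Hence $\lambda\ln(x_3/x_1)\le-2\lambda\ln\lambda<\frac29\ln9<\frac12$, with the value zero when $\lambda=0$. Thus
\begin{equation}\label{Gb}
G<x_3-x_1+\tfrac12 .
\end{equation}
The factorized form of $\mu$ gives $z_3/\mu_3>x_3+x_f>G$. As $\mu_1'<0$, the first term of Eq.~(\ref{G2}) is negative.

The second term is clearly negative if $J\le0$. To treat $J>0$, note that at $x=x_3$
\begin{equation*}
\frac{\mu'}{\mu}>\frac{x}{x-x_l}-\frac{x}{x+x_f}>\frac{x}{x-\frac13}-\frac{x}{x+1}=\frac{4x}{4x^2-(x-1)^2}\ge\frac1x .
\end{equation*}
So $J<x_3-1$, and $J>0$ forces $x_3>1$. Then $T$ exceeds its value $(2-c)/(1+\lambda)>\sqrt2$ at $x=1$, which gives $\lambda^2/x_1<T^{-2}<1/2$. Together with Eq.~(\ref{Gb}) this yields
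\begin{equation*}
J\left(G+\frac{z_1^2}{x_1}\right)<(x_3-1)(x_3+2\lambda+1)<z_3^2 .
\end{equation*}
The Cauchy-Schwarz inequality, applied to $z_3\nu=(z_3\nu-z_1)+z_1$, now gives
\begin{equation*}
(z_3\nu-z_1)^2+Gx_1\ \ge\ \frac{G\,z_3^2\nu^2}{G+z_1^2/x_1}\ >\ GJ\nu^2 .
\end{equation*}
The second term of Eq.~(\ref{G2}) is therefore negative, and (a) is proved.

\subsection*{3. Proof of (b)}

Let a dot denote $d/du$, where $u=\ln z$. On the two stable branches Eq.~(\ref{A1}) gives $\dot T=\kappa/2$. Put $L_1=-\dot\kappa_1/\kappa_1$ and $L_3=\dot\kappa_3/\kappa_3$, so that $R\propto(L_1/\kappa_1+L_3/\kappa_3)/G$. At $T_K$, where $\kappa_1=\kappa_3=\kappa$,
\begin{equation}\label{dR}
\frac\kappa2\,\frac{d\ln R}{dT}=L_1-L_3+\frac{\dot L_1+\dot L_3}{L_1+L_3}-\frac{\dot S_3-\dot S_1}{G}.
\end{equation}
Since $\dot S=x+2\lambda+\lambda^2/x$, we have $\dot S_3-\dot S_1\le x_3-x_1\le G$.

Let $z_s=x_s+\lambda$ and $z_l=x_l+\lambda$. On the stable branches $\kappa=AF$, where
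\begin{equation*}
A=\frac{(z-z_s)(z-z_l)}{z}=2\sqrt{z_sz_l}\,(\cosh\omega-\cosh\delta),\qquad F=\frac{x+x_n}{x^{3/2}},
\end{equation*}
with $\delta=\frac12\ln(z_l/z_s)$ and $\omega=|u-\frac12\ln(z_sz_l)|>\delta$. The function
\begin{equation*}
\phi(\omega)=\frac{d\ln A}{d\omega}=\frac12\left[\coth\frac{\omega-\delta}{2}+\coth\frac{\omega+\delta}{2}\right]
\end{equation*}
is decreasing, convex and greater than $1$. With $y=z/x\ge1$ and $t=x_n/(x+x_n)$, we also have
\begin{equation*}
\chi\equiv-\frac{\dot F}{F}=y\left(\tfrac12+t\right)\ge\tfrac12,\qquad \dot\chi=-y(y-1)\left(\tfrac12+t\right)-y^2t(1-t)\le0 .
\end{equation*}
In these terms $L_1=\phi(\omega_1)+\chi_1$ and $L_3=\phi(\omega_3)-\chi_3$. Because $F$ decreases, $\kappa_1=\kappa_3$ implies $\omega_1<\omega_3$. Moreover $L_3=y_3\eta_3/2\ge1/2$ by Eq.~(\ref{series}). Using the monotonicity and convexity of $\phi$, we obtain
\begin{equation*}
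L_1-L_3>\chi_1+\tfrac12,\qquad \dot L_1+\dot L_3\ge\dot\chi_1,\qquad L_1+L_3>\chi_1+\tfrac32 .
\end{equation*}
The right-hand side of Eq.~(\ref{dR}) is therefore greater than $Z/(\chi_1+\frac32)$, where, at $x=x_1$,
\begin{equation*}
Z=\left(\chi-\tfrac12\right)\left(\chi+\tfrac32\right)+\dot\chi=\tfrac14(y-1)(3-y)+ty(2-y)+2t^2y^2 .
\end{equation*}

By Eq.~(\ref{A1}), the condition $\kappa_1=\kappa_3$ reads $\mu_1y_1=\mu_3y_3$. The factorized forms of $C$ and $N$ give $\mu_3y_3=C(x_3)/[x_3N(x_3)]<1$. Equation~(\ref{A3}) gives $\mu>1+2t-2/y$. Hence $3-y>2ty$ at $x_1$, and
\begin{equation*}
Z\ge ty\left[\tfrac12(y-1)+2-y\right]=\tfrac12\,ty\,(3-y)\ge0 .
\end{equation*}
This proves (b).

\subsection*{4. Proof of (c)}

In the original units, Eq.~(\ref{K}) gives
\begin{equation*}
\frac{d\ln K_+}{d\ln T}=\frac{v_2-v_1}{2}+\frac{T(S_2-S_1)}{D},\qquad
\frac{d\ln K_-}{d\ln T}=\frac{v_2+v_3}{2}-\frac{T(S_3-S_2)}{D}.
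\end{equation*}
We have seen that $v_3$ decreases with $T$, and $T(S_3-S_2)$ clearly increases. Three statements remain.

\emph{$v_1$ increases with $T$.} It equals $1/\mu$ times the bracket in Eq.~(\ref{v1}). The factor $1/\mu$ increases, and the last three terms of the bracket are nondecreasing. The first two terms contribute
\begin{equation*}
\frac{(x-x_0)(x+3x_n)}{(x+x_n)^2}\cdot\frac{(x+x_f)\,z}{(x_s-x)(x_l-x)} .
\end{equation*}
The second factor increases. So does the first, because $x_0>x_n$ and $(x-x_n)^{-1}+(x+3x_n)^{-1}\ge2(x+x_n)^{-1}$.

\emph{$v_2$ decreases with $T$.} On $(x_s,x_l)$ we have $\mu<0$, and $x_2$ decreases with $T$. With $\theta=\mu'/\mu$, we must therefore show that $\eta'<\theta\eta$. Put $\theta_0=x_s/(x-x_s)+\lambda/z>0$. Using $x>\lambda$ and $x_s>2x_n$, we find
\begin{equation*}
-\eta'=2x\left[\frac{x_s}{(x-x_s)^2}+\frac{x_l}{(x_l-x)^2}+\frac{\lambda}{z^2}-\frac{x_n}{(x+x_n)^2}\right]>\frac{2x_s}{x-x_s}+\frac\lambda z-\frac{2x_n}{x+x_n}>\theta_0 .
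\end{equation*}
The factorized form of $\mu$ gives
\begin{equation*}
\theta<\left(\frac{x}{x-x_s}-\frac{x}{x-x_0}\right)+\left(\frac{x}{x+x_n}-\frac xz\right)<\theta_0 .
\end{equation*}
By Eq.~(\ref{A1}), $\eta=2\theta-\epsilon$ with $\epsilon=|\mu|+2\lambda/z$, and Eq.~(\ref{A3}) gives $0<\epsilon<1$. If $\theta\le0$, then $\theta\eta\ge0>\eta'$. If $\theta>0$, then $\theta\eta>-\theta>-\theta_0>\eta'$.

\emph{$T(S_2-S_1)$ decreases with $T$.} Since $-1<\mu_2<0<\mu_1$, its derivative satisfies
\begin{equation*}
S_2-S_1+\frac{2z_2}{\mu_2}-\frac{2z_1}{\mu_1}<\lambda\ln\frac{x_2}{x_1}-x_2-2\lambda .
\end{equation*}
This is negative for $\lambda=0$. For $\lambda>0$, Eq.~(\ref{roots}) gives $N(x_2)>2x_2/3$ and $z_2<2x_2$, so $T>1/(3\sqrt{x_2})$. Then $x_1>\lambda^2T^2>\lambda^2/(9x_2)$, and
\begin{equation*}
\lambda\ln\frac{x_2}{x_1}<2\lambda\ln\frac{3x_2}{\lambda}\le x_2+2\lambda(\ln6-1)<x_2+2\lambda .
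\end{equation*}
Both logarithmic derivatives of the rates are thus strictly decreasing, which proves (c).

\end{document}
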